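\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cangle}{\widetilde{\angle}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\mesh}{mesh}
\DeclareMathOperator{\gap}{gap}

\begin{document}

\title[A Sum Theorem for Lipschitz Dimension]{A Sum Theorem and a Metric Characterization of Lipschitz Dimension}
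\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the Lipschitz dimension of a union of two arbitrary metric spaces is the larger of their Lipschitz dimensions. This answers a question of G.~C.~David, which Freeman and Gartland had settled for quasiconformal trees. The proof gives an extension theorem for Lipschitz light maps and a formula for metric quotients. We then characterize the spaces of Lipschitz dimension at most $n$ without reference to maps into $\R^n$, and we show that every $n$-dimensional Alexandrov space of nonnegative curvature has a Lipschitz light map to $\R^n$ with constants depending only on $n$. Finally, we prove a sum theorem for bi-Lipschitz embeddings. It implies that any finite union of spaces that embed into $\R^n$ embeds into $\R^{2n+1}$, and this dimension is optimal.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
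\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This paper is concerned with the Lipschitz dimension $\dim_L(X)$ of a metric space $X$, that is, the least $n$ for which there is a Lipschitz light map $X\to\R^n$ (see Section \ref{S:prelims} for definitions). Cheeger and Kleiner introduced this invariant in \cite{CK13}. They showed that compact spaces of Lipschitz dimension at most $1$ are bi-Lipschitz equivalent to inverse limits of graphs and embed into $L^1$. David \cite{David21} began the systematic study of its dimension theory.

One of the first things asked of a notion of dimension is a sum theorem: a finite union should be no larger in dimension than its largest piece. For Lipschitz dimension, this requires us to combine two unrelated maps into $\R^n$ without using any new coordinates. Freeman and Gartland \cite{FGunions} accomplished this for quasiconformal (QC) trees, by way of a detailed analysis of their branch points and leaves. We do it for all metric spaces and all $n$. The method also glues infinitely many local maps, which leads to a metric characterization of Lipschitz dimension, and it has a counterpart for bi-Lipschitz embeddings.

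The three subsections below state these results and compare them with earlier work.

\subsection{Results on Unions and Quotients}

David proved that $\dim_L(X_1\cup X_2)\leq\dim_L(X_1)+\dim_L(X_2)$, and he asked whether the sum can be replaced by the maximum \cite[Proposition 3.2 and Question 3.3]{David21}. Our first theorem gives a complete answer.

\begin{thm}\label{T:sum}
If $X$ is a metric space and $X=X_1\cup X_2$, then
\[\dim_L(X)=\max\{\dim_L(X_1),\dim_L(X_2)\}.\]
\end{thm}

The sets $X_1,X_2$ need not be closed, and $X$ need not be doubling or even separable. As a sample consequence, every compact Lipschitz $n$-manifold has Lipschitz dimension $n$. We deduce Theorem \ref{T:sum} from an extension theorem.

\begin{thm}\label{T:extension}
Suppose $X$ is a metric space, $A\subset X$, and $\dim_L(X\setminus A)\leq n$. Then every Lipschitz light map $A\to\R^n$ extends to a Lipschitz light map $X\to\R^n$.
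\end{thm}

The estimates are polynomial in the given constants and do not depend on $n$; see \eqref{E:quantitative}. The same argument applies to metric quotients.

\begin{thm}\label{T:quotient}
If $A$ is a nonempty closed subset of a metric space $X$, then
\[\dim_L(X)=\max\{\dim_L(A),\dim_L(X/A)\}.\]
\end{thm}

A QC tree has Lipschitz dimension $1$ by \cite[Theorem D]{FG23}. Theorems \ref{T:sum} and \ref{T:quotient} therefore contain the bounds obtained in \cite{FGunions} for finite unions and quotients of QC trees.

\subsection{Results on Characterizing Lipschitz Dimension}

Classical theorems of de Groot \cite{deGroot57} and Nagata \cite{Nagata58} describe topological dimension through the existence of a compatible metric in which certain finite configurations do not occur. We prove a theorem of this kind for Lipschitz dimension. A \emph{chain} is a finite sequence of points, and its \emph{mesh} is the largest distance between consecutive terms.

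\begin{definition}\label{D:frame}
An \emph{$\eps$-frame of order $m$} in $(X,d)$ is a sequence of chains $P_1,\dots,P_m$, where $P_i$ runs from $a_i$ to $b_i$ and $r_i:=d(a_i,b_i)=\diam(P_i)>0$, such that
\begin{enumerate}
\item $\mesh(P_i)\leq\eps r_i$ for every $i$,
\item $P_j\subset B(b_i;\eps r_i)$ whenever $i<j$, and
\item $d(a_i,\cdot)$ varies by at most $\eps r_j$ on $P_j$ whenever $i<j$.
\end{enumerate}
\end{definition}

Thus each chain of a frame nearly lies on spheres centered at the initial points of all the earlier chains. In Euclidean space, this forces the chains to point in almost orthogonal directions.

\begin{thm}\label{T:characterization}
Let $X$ be a metric space and let $n\geq0$. The following are equivalent.
\begin{enumerate}[(i)]
\item $\dim_L(X)\leq n$.
\item $X$ has finite Nagata dimension and, for some bi-Lipschitz equivalent metric on $X$ and some $\eps>0$, there is no $\eps$-frame of order $n+1$.
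\end{enumerate}
\end{thm}

For $n=0$, the absence of frames is uniform disconnectedness, and we recover the description of $0$-dimensional spaces in \cite{David21}. In general the change of metric cannot be omitted: an L-shaped arc in the plane has $\eps$-frames of order $2$ for every $\eps>0$.

The proof of Theorem \ref{T:characterization} is also a tool for computing Lipschitz dimension. We illustrate this with Alexandrov spaces, which we always assume to be complete.

\begin{thm}\label{T:Alexandrov}
Every $n$-dimensional Alexandrov space of nonnegative curvature has a $1$-Lipschitz $Q$-light map to $\R^n$, where $Q$ depends only on $n$. The same holds for every ball of radius $R>0$ in an $n$-dimensional Alexandrov space of curvature at least $-1$, with $Q$ depending only on $n$ and $R$. In particular, these spaces and balls have Lipschitz dimension $n$.
\end{thm}

No lower bound on volume is assumed. For example, the boundary of any convex body in $\R^{n+1}$, with its length metric, can be mapped to $\R^n$ so that the diameter of every connected set is preserved up to a factor depending only on $n$. That the spaces in Theorem \ref{T:Alexandrov} have \emph{finite} Lipschitz dimension follows from the embedding theorem of Zolotov \cite{Zolotov19}, which extends work of Eriksson-Bique \cite{EB18}. Theorem \ref{T:Alexandrov} identifies the exact value.

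\subsection{Bi-Lipschitz Embedding Results}

Lang and Plaut showed that if $X_1$ and $X_2$ embed bi-Lipschitzly into $\R^{n_1}$ and $\R^{n_2}$, then $X_1\cup X_2$ embeds into $\R^{n_1+n_2+1}$ \cite[Theorem 3.2]{LP01}. The gluing and extension theorems of Seo \cite{Seo11} and Zolotov \cite{Zolotov19} likewise enlarge the target. We show that no enlargement is needed once the target dimension exceeds twice the Assouad dimension $\dim_A(X)$.

\begin{thm}\label{T:bilipschitz}
Suppose $X$ is a metric space and $N>2\dim_A(X)$. If $A\subset X$ and $X\setminus A$ embeds bi-Lipschitzly into $\R^N$, then every bi-Lipschitz embedding $A\to\R^N$ extends to a bi-Lipschitz embedding $X\to\R^N$. In particular, if $X$ is a finite union of sets that embed bi-Lipschitzly into $\R^N$, then $X$ embeds bi-Lipschitzly into $\R^N$.
\end{thm}

Since Assouad dimension is stable under finite unions, we obtain a target that is independent of the number of pieces.

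\begin{corollary}\label{C:2n+1}
If a metric space is a finite union of sets that embed bi-Lipschitzly into $\R^n$, then it embeds bi-Lipschitzly into $\R^{2n+1}$.
\end{corollary}

The $n$-skeleton of a $(2n+2)$-simplex is a finite union of $n$-simplices. By the van Kampen--Flores theorem (see \cite[Chapter 5]{Matousek03}), it has no topological embedding into $\R^{2n}$. Hence $2n+1$ cannot be lowered in Corollary \ref{C:2n+1}, and Theorem \ref{T:bilipschitz} can fail when $N=2\dim_A(X)$.

Section \ref{S:prelims} fixes terminology. Theorems \ref{T:sum}, \ref{T:extension}, and \ref{T:quotient} are proved in Section \ref{S:unions}. In Section \ref{S:characterization} we establish a gluing theorem (Theorem \ref{T:gluing}) and derive Theorems \ref{T:characterization} and \ref{T:Alexandrov} from it. Section \ref{S:bilipschitz} contains the proof of Theorem \ref{T:bilipschitz}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
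\section{Preliminaries}\label{S:prelims}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Balls $B(x;r)$ are closed. Unless we say otherwise, $\R^n$ carries the maximum norm $|\cdot|$, and $\R^0$ is a point. The Euclidean norm is written $\|\cdot\|_2$. By McShane's theorem, applied to each coordinate, a Lipschitz map from a subset of a metric space into $\R^n$ extends to the whole space with the same Lipschitz constant.

\subsection{Lipschitz Light Maps}

A \emph{subchain} of a chain is a block of consecutive terms. A chain with one term has mesh $0$. Given a chain $P$ in $X$ and a map $f:X\to\R^n$, we write
\[\|P\|_f:=\max\{\mesh(P),\diam(f(P))\}.\]

\begin{definition}
Given $Q\geq1$, a map $f:X\to\R^n$ is \emph{$Q$-light} if $\diam(P)\leq Q\|P\|_f$ for every chain $P$ in $X$. It is \emph{Lipschitz light} if it is Lipschitz and $Q$-light for some $Q$. The \emph{Lipschitz dimension} $\dim_L(X)$ is the least $n$ for which such a map exists, or $\infty$ if there is none.
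\end{definition}

This is a rephrasing of the usual condition that the $r$-components of $f^{-1}(E)$ have diameter at most $Qr$ whenever $\diam(E)\leq r$. A positive multiple of a Lipschitz light map is Lipschitz light. Let $\lambda_n(X)\in[1,\infty]$ be the infimum of all $Q$ for which there is a $1$-Lipschitz $Q$-light map $X\to\R^n$. Then $\dim_L(X)\leq n$ if and only if $\lambda_n(X)<\infty$, and $\lambda_n$ is monotone with respect to inclusion.

\begin{remark}\label{R:compact}
The $1$-Lipschitz maps $X\to\R^n$ vanishing at a given point form a compact set in the topology of pointwise convergence, and each chain imposes a closed condition on them. It follows that the infimum defining $\lambda_n(X)$ is attained when it is finite. With McShane's theorem, it also follows that $\lambda_n(X)$ is the supremum of $\lambda_n(Y)$ over finite sets $Y\subset X$.
\end{remark}

\begin{lemma}\label{L:subchain}
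If $x$ is a point of a chain $P$ and $0<r\leq\diam(P)/2$, then there is a subchain $P'\subset B(x;r)$ containing $x$ such that $\diam(P')\geq r-\mesh(P)$.
\end{lemma}

\begin{proof}
Some point of $P$ is at distance at least $r$ from $x$. Follow $P$ from $x$ toward that point, and stop on arrival or just before first leaving $B(x;r)$.
\end{proof}

\subsection{Quotients and Other Dimensions}

For a nonempty closed set $A\subset X$, the \emph{metric quotient} $X/A$ is obtained by collapsing $A$ to a point. The distance between the classes of $x$ and $y$ is $\min\{d(x,y),d(x,A)+d(y,A)\}$.

We say that $X$ has \emph{Nagata data} $(k,\gamma)$, where $\gamma\geq1$, if the following holds for every $s>0$. The space $X$ is covered by $k$ families of sets of diameter at most $\gamma s$, and points in distinct members of one family are more than $s$ apart. By \cite[Proposition 2.5]{LS05}, such data exist exactly when $X$ has \emph{finite Nagata dimension}. Nagata data pass to subsets, and a doubling space has Nagata data depending only on its doubling constant (see \cite[Lemma 2.3]{LS05}). Lipschitz dimension is an upper bound for Nagata dimension and, on compact spaces, for topological dimension \cite{David21}.

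Given $\nu\geq0$, we say that $X$ is \emph{$(\nu,K)$-homogeneous} if, for $0<r\leq R$, each subset of diameter at most $R$ can be covered by at most $K(R/r)^\nu$ sets of diameter at most $r$. The \emph{Assouad dimension} $\dim_A(X)$ is the infimum of those $\nu$ for which this holds with some $K$.

\subsection{Gauges}

We shall divide the scales of a space into small and large ones, using a threshold that varies from point to point.

\begin{definition}
A \emph{gauge} on $X$ is a $1$-Lipschitz function $\rho:X\to[0,\infty)$. We write $\rho(P)$ for the maximum of $\rho$ on a chain $P$, and $\rho(x,y):=\max\{\rho(x),\rho(y)\}$. A map $f:X\to\R^n$ is \emph{$Q$-light below $\rho$} if every chain $P$ satisfies
\[\min\{\diam(P),\rho(P)\}\leq Q\|P\|_f.\]
It is \emph{$Q$-light above $\rho$} if every chain $P$ satisfies
\[\diam(P)\leq Q\max\{\|P\|_f,\rho(P)\}.\]
\end{definition}

\begin{lemma}\label{L:gauges}
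Let $\rho$ be a gauge on $X$, and let $f:X\to\R^n$.
\begin{enumerate}[(i)]
\item If $f$ is $Q$-light below $\rho$ and $Q'$-light above $\rho$, then $f$ is $QQ'$-light.
\item If $f$ is $Q$-light below $\rho$, then it is $2Q$-light on every ball $B(x;\rho(x)/2)$. If $f$ is $Q$-light on every such ball, then it is $4Q$-light below $\rho$.
\item If $f$ is $1$-Lipschitz and is $Q$-light on a nonempty set $A$, then it is $5Q$-light above $d(\cdot,A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be a chain, and put $\delta:=\|P\|_f$ and $m:=\min\{\diam(P),\rho(P)\}$.

(i) We have $m\leq Q\delta$. If $m=\diam(P)$ we are done. Otherwise $\rho(P)\leq Q\delta$, and so $\diam(P)\leq QQ'\delta$.

(ii) If $P\subset B(x;\rho(x)/2)$, then $\diam(P)\leq\rho(x)\leq2\rho(P)$, so $\diam(P)\leq2m$. This gives the first assertion. For the second, assume $m>0$ and apply Lemma \ref{L:subchain} with $r=m/2$ at a point of $P$ where $\rho$ is largest. We get $m/2-\delta\leq Q\delta$.

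(iii) Take $\rho=d(\cdot,A)$ and $s>\rho(P)$. Moving each point of $P$ by less than $s$ produces a chain $P'$ in $A$ with $\|P'\|_f\leq\delta+2s$. Thus $\diam(P)\leq Q(\delta+2s)+2s$. Now let $s$ decrease to $\rho(P)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Lipschitz Light Maps on Unions and Quotients of Metric Spaces}\label{S:unions}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The argument has two steps. First we fold a given Lipschitz light map until its size is at most $\rho$, while keeping it light below $\rho$. Then we show that adding a large multiple of the folded map to any other Lipschitz map does not destroy the lightness of either one.

\subsection{Folding}

We need a sawtooth function whose teeth split in a Lipschitz manner as its amplitude decreases.

\begin{lemma}\label{L:sawtooth}
There is a function $\Phi:\R\times[0,\infty)\to\R$ with the following properties.
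\begin{enumerate}[(i)]
\item $0\leq\Phi(u,t)\leq t$ and $|\Phi(u,t)-\Phi(u',t')|\leq|u-u'|+|t-t'|$.
\item If $t>0$ and $U$ is a chain in $\R$ with $\diam(U)\leq t$, then $\diam(U)\leq10\|U\|_{\Phi(\cdot,t)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $j\in\Z$ and $2^{j-1}\leq t\leq2^j$, set
\[S_t:=2^j\Z\cup(2^j\Z+t),\qquad\Phi(u,t):=\dist(u,S_t).\]
Set $\Phi(u,0):=0$. When $t$ is a power of $2$, both choices of $j$ give $S_t=t\Z$, so $\Phi$ is well defined. The gaps of $S_t$ have length at most $t$. If $t,t'\in[2^{j-1},2^j]$, the Hausdorff distance between $S_t$ and $S_{t'}$ is at most $|t-t'|$. This proves (i).

For (ii), let $\delta:=\|U\|_{\Phi(\cdot,t)}$ and let $I$ be the convex hull of $U$. Each point of $I$ is within $\delta/2$ of $U$, so $\Phi(\cdot,t)$ varies by at most $2\delta$ on $I$. This function has slope $\pm1$ away from at most four residue classes modulo $2^j$, and $I$ has length at most $2^j$. Therefore $I$ is a union of at most five intervals on each of which the slope is constant. Each of them has length at most $2\delta$.
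\end{proof}

\begin{proposition}\label{P:folding}
Suppose $\rho$ is a gauge on $X$ and $\lambda_n(\{\rho>0\})\leq Q$. Then there is a $1$-Lipschitz map $h:X\to\R^n$ with $|h|\leq\rho$ that is $4000Q^2$-light below $\rho$.
\end{proposition}

\begin{proof}
Let $g=(g_1,\dots,g_n)$ be $1$-Lipschitz and $Q$-light on $\{\rho>0\}$, and let $\eps:=1/(40Q)$. Define $H:X\to\R^n$ by
\[H_i(x):=\Phi(g_i(x),\eps\rho(x))\]
when $\rho(x)>0$, and by $H(x):=0$ otherwise. By Lemma \ref{L:sawtooth}(i), we have $|H|\leq\rho$, and $H$ is $2$-Lipschitz on $\{\rho>0\}$. If $\rho(y)=0$, then $|H(x)-H(y)|\leq\rho(x)\leq d(x,y)$. So $H$ is $2$-Lipschitz on $X$.

Let $P$ be a chain with $m:=\min\{\diam(P),\rho(P)\}>0$, and put $\delta:=\|P\|_H$. Choose $x\in P$ with $\rho(x)=\rho(P)$. Set $t:=\eps\rho(x)$ and $r:=\eps m/2$. Lemma \ref{L:subchain} gives a subchain $P'\subset B(x;r)\subset\{\rho>0\}$ with $\diam(P')\geq r-\delta$.

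For $y\in P'$ we have $|\Phi(g_i(y),t)-H_i(y)|\leq\eps r$. Thus $\Phi(\cdot,t)$ varies by at most $\delta+2\eps r$ on the chain $g_i(P')$. That chain has mesh at most $\delta$ and diameter at most $2r\leq t$. Applying Lemma \ref{L:sawtooth}(ii) for each $i$, we find that $\|P'\|_g\leq10(\delta+2\eps r)$. Since $g$ is $Q$-light,
\[r-\delta\leq\diam(P')\leq10Q(\delta+2\eps r)=10Q\delta+\frac r2.\]
Hence $r\leq22Q\delta$, and $m=80Qr\leq1760Q^2\delta$. The map $h:=H/2$ has the required properties.
\end{proof}

\subsection{Superposition}

\begin{proposition}\label{P:superposition}
Suppose $\rho$ is a gauge on $X$ and $f,h:X\to\R^n$ are $1$-Lipschitz. Suppose also that $|h|\leq\rho$ and that $h$ is $Q$-light below $\rho$. Then the map
\[F:=\frac{f+4Qh}{8Q}\]
is $1$-Lipschitz and $12Q$-light below $\rho$, and every chain $P$ in $X$ satisfies
\begin{equation}\label{E:domination}
\|P\|_f\leq104Q^2\|P\|_F.
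\end{equation}
In particular, if $f$ is $Q'$-light above $\rho$, then $F$ is $1248Q^3Q'$-light.
\end{proposition}

\begin{proof}
The Lipschitz bound is clear. Fix a chain $P$, and put $\delta:=\|P\|_F$ and $m:=\min\{\diam(P),\rho(P)\}$. We first show that $m\leq12Q\delta$, for which we may assume $m>0$. Choose $x\in P$ with $\rho(x)=\rho(P)$. By Lemma \ref{L:subchain}, some subchain $P'$ containing $x$ satisfies
\[\frac m2-\delta\leq\diam(P')\leq m\leq\rho(P').\]
Since $h=2F-f/(4Q)$, we have $\|P'\|_h\leq2\delta+m/(4Q)$. The lightness of $h$ below $\rho$ now gives $m/2-\delta\leq2Q\delta+m/4$. Therefore $m\leq12Q\delta$.

Next, $\diam(h(P))\leq\min\{\diam(P),2\rho(P)\}\leq2m$. Since $f=8QF-4Qh$, it follows that
\[\diam(f(P))\leq8Q\delta+8Qm\leq104Q^2\delta,\]
which proves \eqref{E:domination}. If $f$ is $Q'$-light above $\rho$, then \eqref{E:domination} shows that $F$ is $104Q^2Q'$-light above $\rho$, and Lemma \ref{L:gauges}(i) applies.
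\end{proof}

\subsection{Proofs of Theorems \ref{T:sum}, \ref{T:extension}, and \ref{T:quotient}}

\begin{proof}[Proof of Theorem \ref{T:extension}]
We may assume that $A\neq\emptyset$ and, after scaling, that the given map $f$ is $1$-Lipschitz. Extend $f$ to a $1$-Lipschitz map on $X$, and let $\rho:=d(\cdot,A)$. By Lemma \ref{L:gauges}(iii), $f$ is light above $\rho$. Because $\{\rho>0\}\subset X\setminus A$, Proposition \ref{P:folding} provides a $1$-Lipschitz map $h$ with $|h|\leq\rho$ that is $Q$-light below $\rho$, where $Q=4000\lambda_n(X\setminus A)^2$. By Proposition \ref{P:superposition}, the map $f+4Qh$ is Lipschitz light. It agrees with $f$ on $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:sum}]
Restrictions of Lipschitz light maps are Lipschitz light, which gives one inequality. For the other, suppose $\dim_L(X_1),\dim_L(X_2)\leq n$ and apply Theorem \ref{T:extension} with $A=X_1$.
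\end{proof}

Keeping track of constants in these two proofs, we obtain an absolute constant $C$ such that
\begin{equation}\label{E:quantitative}
\lambda_n(X_1\cup X_2)\leq C\,\lambda_n(X_1)\,\lambda_n(X_2)^6.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:quotient}]
Let $\rho:=d(\cdot,A)$. On $X/A$, this function is the distance to the collapsed point, so it is a gauge on both spaces. A map $h:X\to\R^n$ vanishing on $A$ is $1$-Lipschitz on $X$ if and only if it is $1$-Lipschitz on $X/A$, and in that case $|h|\leq\rho$.

For $x\notin A$, the ball $B(x;\rho(x)/2)$ is the same set in $X$ as in $X/A$. The two metrics agree on it, because any two of its points satisfy $d(y,z)\leq\rho(x)\leq\rho(y)+\rho(z)$. By Lemma \ref{L:gauges}(ii), $h$ is light below $\rho$ on $X$ if and only if it is light below $\rho$ on $X/A$. Every chain $P$ in $X/A$ has $\diam(P)\leq2\rho(P)$, so the latter holds if and only if $h$ is light on $X/A$.

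If $\dim_L(X)\leq n$, then $\dim_L(A)\leq n$, and Proposition \ref{P:folding} now shows that $\dim_L(X/A)\leq n$. Conversely, suppose $\dim_L(A),\dim_L(X/A)\leq n$. Choose a $1$-Lipschitz light map $h:X/A\to\R^n$ that vanishes at the collapsed point, and regard it as a map on $X$. Choose a $1$-Lipschitz map $f:X\to\R^n$ that is light on $A$. Lemma \ref{L:gauges}(iii) and Proposition \ref{P:superposition} yield $\dim_L(X)\leq n$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A Metric Characterization of Lipschitz Dimension}\label{S:characterization}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Gluing Local Maps}

The next theorem is modeled on the Whitney-type gluing results for bi-Lipschitz maps in \cite{Seo11} and \cite{Zolotov19}. There, the different colors of a Whitney cover receive different coordinates. Proposition \ref{P:superposition} allows all colors to share the same $n$ coordinates.

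\begin{theorem}\label{T:gluing}
Suppose $X$ has Nagata data $(k,\gamma)$ and $\rho$ is a gauge on $X$. Suppose that $\lambda_n(B(x;\rho(x)/2))\leq Q$ for every $x\in X$, and that some $1$-Lipschitz map $f:X\to\R^n$ is $Q$-light above $\rho$. Then $\lambda_n(X)\leq Q'$, where $Q'$ depends only on $Q$, $k$, and $\gamma$.
\end{theorem}

\begin{proof}
For each $j\in\Z$, take the $k$ families given by the Nagata data at scale $s_j:=2^j/(10\gamma)$, and intersect their members with $\{2^j\leq\rho<2^{j+1}\}$. For each nonempty set $W$ so obtained, define
\[\sigma_W:=\max\{0,s_j/2-d(\cdot,W)\},\qquad U_W:=\{\sigma_W>0\}.\]
If $w\in W$, then $U_W\subset B(w;\rho(w)/2)$, and so $\lambda_n(U_W)\leq Q$. Proposition \ref{P:folding} gives a $1$-Lipschitz map $h_W:X\to\R^n$ with $|h_W|\leq\sigma_W$ that is $Q_0$-light below $\sigma_W$, where $Q_0:=4000Q^2$.

Sort the sets $W$ into classes $\mathcal W_1,\dots,\mathcal W_{3k}$ according to the index of their family and the residue of $j$ modulo $3$. Within one class, the sets $U_W$ are pairwise disjoint. For equal values of $j$, this follows from the separation of the family. For distinct values, it follows from the fact that $2^{j-1}<\rho<2^{j+2}$ on $U_W$. Put
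\[\sigma_i:=\sum_{W\in\mathcal W_i}\sigma_W,\qquad h_i:=\frac12\sum_{W\in\mathcal W_i}h_W.\]
The first sum is also a supremum, so $\sigma_i$ is a gauge. At any two given points, at most two terms of the second sum are nonzero. So $h_i$ is $1$-Lipschitz, and clearly $|h_i|\leq\sigma_i$. If $W\in\mathcal W_i$ and $x\in U_W$, then $B(x;\sigma_i(x)/2)\subset U_W$, and $h_i=h_W/2$ on this ball. Two applications of Lemma \ref{L:gauges}(ii) show that $h_i$ is $16Q_0$-light below $\sigma_i$. Since the sets $W$ cover $\{\rho>0\}$, we also have
\begin{equation}\label{E:gauges}
\max_i\sigma_i\geq\frac{\rho}{40\gamma}.
\end{equation}

Let $F_0:=f$. For $1\leq i\leq3k$, let $F_i$ be the map that Proposition \ref{P:superposition} produces from $F_{i-1}$, $h_i$, and $\sigma_i$. Then $F:=F_{3k}$ is $1$-Lipschitz. Using \eqref{E:domination} repeatedly, we find $C=C(Q,k)$ such that, for all chains $P$ and all $i$,
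\[\|P\|_f\leq C\|P\|_F\qquad\text{and}\qquad\min\{\diam(P),\sigma_i(P)\}\leq C\|P\|_F.\]
The first inequality makes $F$ $CQ$-light above $\rho$. The second, together with \eqref{E:gauges}, makes it $40\gamma C$-light below $\rho$. Lemma \ref{L:gauges}(i) finishes the proof.
\end{proof}

We use Theorem \ref{T:gluing} in contrapositive form. If $\lambda_n$ is very large, then every map to $\R^n$ nearly collapses some chain, and $\lambda_n$ remains large near each point of that chain.

\begin{lemma}\label{L:collapse}
Given $D\geq1$, $\eps\in(0,1)$, and Nagata data $(k,\gamma)$, there is $D'\geq D$ with the following property. Suppose $Y$ is a finite metric space with these Nagata data, $\lambda_n(Y)>D'$, and $f:Y\to\R^n$ is $1$-Lipschitz. Then $Y$ contains a chain $P$ whose endpoints are at distance $r:=\diam(P)>0$, such that
\[\|P\|_f\leq\eps r\qquad\text{and}\qquad\lambda_n(B(x;\eps r))>D\quad\text{for all }x\in P.\]
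\end{lemma}

\begin{proof}
Let $Q:=\max\{D,1/\eps\}$, let $Q'$ be given by Theorem \ref{T:gluing}, and let $D':=\max\{D,Q'\}$. Define
\[\rho(x):=\sup\{t\geq0\,|\,\lambda_n(B(x;t))\leq D\}.\]
This is finite because $Y$ is bounded and $\lambda_n(Y)>D$. The inclusion $B(y;t-d(x,y))\subset B(x;t)$ shows that $\rho$ is a gauge. Moreover, $\lambda_n(B(x;\rho(x)/2))\leq Q$ for all $x$.

Since $\lambda_n(Y)>Q'$, the map $f$ is not $Q$-light above $\rho$. So there is a chain $P$ with $r:=\diam(P)>Q\max\{\|P\|_f,\rho(P)\}$. Then $\|P\|_f\leq\eps r$, and $\rho<\eps r$ on $P$. It remains to replace $P$ by a subchain joining two points at distance $r$.
\end{proof}

\subsection{Proof of Theorem \ref{T:characterization}}

\begin{proof}
Assume (ii). Lipschitz dimension and finiteness of Nagata dimension are bi-Lipschitz invariant. We may therefore assume that $d$ itself has no $\eps$-frame of order $n+1$, where $\eps<1$. Set $D_{n+1}:=1$. For $l=n,\dots,0$, let $D_l$ be the constant $D'$ that Lemma \ref{L:collapse} assigns to $D_{l+1}$, $\eps$, and the Nagata data of $X$. We claim that $\lambda_n(X)\leq D_0$.

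If not, Remark \ref{R:compact} gives a finite set $Y_0\subset X$ with $\lambda_n(Y_0)>D_0$. Suppose that $0\leq l\leq n$, and that we have chosen points $a_1,\dots,a_l$ and a set $Y_l\subset Y_0$ with $\lambda_n(Y_l)>D_l$. Apply Lemma \ref{L:collapse} to $Y_l$ and the $1$-Lipschitz map
\begin{equation}\label{E:distance_map}
f_l:=\big(d(a_1,\cdot),\dots,d(a_l,\cdot),0,\dots,0\big):Y_l\to\R^n.
\end{equation}
We obtain a chain $P_{l+1}\subset Y_l$, with endpoints $a_{l+1},b_{l+1}$ and diameter $r_{l+1}$. The set $Y_{l+1}:=Y_l\cap B(b_{l+1};\eps r_{l+1})$ satisfies $\lambda_n(Y_{l+1})>D_{l+1}$, so the construction continues. The chains $P_1,\dots,P_{n+1}$ form an $\eps$-frame of order $n+1$, a contradiction. This proves (i).

Now assume (i). Then $X$ has finite Nagata dimension. Let $f:X\to\R^n$ be Lipschitz and $Q$-light, put $\eps:=1/(20(n+1)Q)$, and define
\[d'(x,y):=\|f(x)-f(y)\|_2+\eps\,d(x,y).\]
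This metric is bi-Lipschitz equivalent to $d$. Suppose that $P_1,\dots,P_{n+1}$ is an $\eps$-frame in $(X,d')$, with $a_i,b_i,r_i$ as in Definition \ref{D:frame}. The $d$-mesh of $P_i$ and the diameter of $f(P_i)$ are both at most $r_i$, and so $d(a_i,b_i)\leq Qr_i$. Thus the vectors $v_i:=f(a_i)-f(b_i)$ satisfy
\begin{equation}\label{E:lengths}
(1-\eps Q)r_i\leq\|v_i\|_2\leq r_i.
\end{equation}

Fix $i<j$ and let $u:=f(a_i)-f(b_j)$, so that $u-v_j=f(a_i)-f(a_j)$. By Definition \ref{D:frame}(2), we have $r_j\leq2\eps r_i$ and $\|u-v_i\|_2\leq\eps r_i$, and both $u$ and $u-v_j$ have Euclidean norm at most $2r_i$. By Definition \ref{D:frame}(3),
\[\big|\|u\|_2-\|u-v_j\|_2\big|\leq\eps r_j+\eps\,d(a_j,b_j)\leq2\eps Qr_j.\]
Consequently,
\[2|\langle u,v_j\rangle|=\big|\|v_j\|_2^2+\|u\|_2^2-\|u-v_j\|_2^2\big|\leq2\eps r_ir_j+8\eps Qr_ir_j,\]
and therefore $|\langle v_i,v_j\rangle|\leq6\eps Qr_ir_j$. Together with \eqref{E:lengths}, this shows that the Gram matrix of the vectors $v_i/r_i$ is strictly diagonally dominant. We have found $n+1$ linearly independent vectors in $\R^n$, which is impossible. This proves (ii).
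\end{proof}

\subsection{Proof of Theorem \ref{T:Alexandrov}}

Let $n\geq1$, and let $M^n_\kappa$ be Euclidean $n$-space if $\kappa=0$ and hyperbolic $n$-space if $\kappa=-1$. The upper bound in Theorem \ref{T:Alexandrov} uses only the following standard fact; see \cite[Proposition 10.6.10]{BBI01}.

\begin{lemma}\label{L:log}
Suppose $X$ is an $n$-dimensional Alexandrov space of curvature at least $\kappa$, and $p\in X$. Then there is a map $\ell_p:X\to M^n_\kappa$ that does not decrease any distance and that preserves distances to $p$.
\end{lemma}

We repeat the construction in the proof of Theorem \ref{T:characterization}. This time we pass at each stage to a point that lies almost between two other points of the chain. The outcome is essentially a strainer in the sense of Burago, Gromov, and Perelman \cite{BGP92}. The use of an angular packing bound to find almost straight triples is as in \cite{LOZ21}. We write $\cangle xpy$ for the angle at $p$ in the Euclidean triangle with side lengths $d(p,x)$, $d(p,y)$, and $d(x,y)$.

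\begin{proposition}\label{P:angles}
Let $\delta:=1/(100n^2)$, and let $Y$ be a doubling metric space. Suppose that for each $p\in Y$ there are Euclidean unit vectors $e_p(x)\in\R^n$, for $x\in Y\setminus\{p\}$, such that
\begin{equation}\label{E:angles}
\angle(e_p(x),e_p(y))\geq\cangle xpy-\delta\qquad\text{for all }x,y\in Y\setminus\{p\}.
\end{equation}
Then $\lambda_n(Y)$ is bounded in terms of $n$ and the doubling constant of $Y$.
\end{proposition}

\begin{proof}
Choose $m=m(n)$ such that among any $m$ unit vectors in $\R^n$, two make an angle of at most $\delta$. Put $\eps:=\delta^{m+1}$, and define $D_{n+1},\dots,D_0$ as in the proof of Theorem \ref{T:characterization}. By Remark \ref{R:compact}, it suffices to rule out a finite set $Y_0\subset Y$ with $\lambda_n(Y_0)>D_0$.

Given such a set, we construct, for $0\leq l\leq n$, points $a_{l+1},b_{l+1}\in Y_l$ and a set $Y_{l+1}\subset Y_l\setminus\{a_{l+1},b_{l+1}\}$ with $\lambda_n(Y_{l+1})>D_{l+1}$. With $f_l$ as in \eqref{E:distance_map}, they will satisfy the following for every $z\in Y_{l+1}$:
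\begin{enumerate}[(a)]
\item $\diam(Y_{l+1})\leq2\delta\,d(z,a_{l+1})$,
\item $|f_l(z)-f_l(w)|\leq4\delta\,d(z,w)$ for $w\in\{a_{l+1},b_{l+1}\}$, and
\item $\cos\cangle a_{l+1}zb_{l+1}\leq-1+12\delta$.
\end{enumerate}

Apply Lemma \ref{L:collapse} to $Y_l$ and $f_l$ to obtain a chain $P$ of diameter $r$, and let $b$ be one of its endpoints. Since $\mesh(P)\leq\eps r$, there are points $x_1,\dots,x_m\in P$ with $\delta^ir\leq d(b,x_i)\leq2\delta^ir$. By \eqref{E:angles} and the choice of $m$, there are $i<j$ with $\cangle x_ibx_j\leq2\delta$. Set
\[a_{l+1}:=a:=x_i,\qquad b_{l+1}:=b,\qquad Y_{l+1}:=Y_l\cap B(x_j;\eps r).\]
Then $\lambda_n(Y_{l+1})>D_{l+1}$. Writing $s:=d(b,x_j)$, we have $\eps r\leq\delta s$ and $d(a,b)\geq s/(2\delta)\geq50s$. Each $z\in Y_{l+1}$ therefore satisfies $d(z,a)\geq s$ and $d(z,b)\geq s/2$. Both $\diam(Y_{l+1})$ and $|f_l(z)-f_l(w)|$, for $w\in\{a,b\}$, are at most $2\eps r\leq2\delta s$. This proves (a) and (b).

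In the comparison triangle for $a,b,x_j$, the vertex corresponding to $x_j$ is within $2\delta s$ of the point of the side $[b,a]$ at distance $s$ from $b$. Hence $d(a,x_j)\leq d(a,b)-s+2\delta s$. It follows that
\[E:=d(a,z)+d(z,b)-d(a,b)\leq4\delta s.\]
By the law of cosines,
\begin{align*}
1+\cos\cangle azb&=\frac{(d(a,z)+d(z,b))^2-d(a,b)^2}{2\,d(a,z)\,d(z,b)}\\
&\leq E\left(\frac1{d(a,z)}+\frac1{d(z,b)}\right)\leq12\delta.
\end{align*}
This proves (c) and completes the construction.

Now pick $z\in Y_{n+1}$, and let $\alpha_i:=e_z(a_i)$ and $\beta_i:=e_z(b_i)$ for $1\leq i\leq n+1$. By (c) and \eqref{E:angles}, we have $\langle\alpha_j,\beta_j\rangle\leq-1+13\delta$, and so $\|\alpha_j+\beta_j\|_2\leq6\sqrt\delta$. Suppose $i<j$ and $w\in\{a_j,b_j\}$. Then $w\in Y_i$, so (a) gives $d(z,w)\leq2\delta\,d(z,a_i)$. Also, (b) gives $|d(a_i,z)-d(a_i,w)|\leq4\delta\,d(z,w)$. Therefore
\[\cos\cangle a_izw\leq\frac{d(a_i,z)-d(a_i,w)}{d(z,w)}+\frac{d(z,w)}{2\,d(a_i,z)}\leq5\delta.\]
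By \eqref{E:angles}, both $\langle\alpha_i,\alpha_j\rangle$ and $\langle\alpha_i,\beta_j\rangle$ are at most $6\delta$. We conclude that
\[|\langle\alpha_i,\alpha_j\rangle|\leq6\delta+6\sqrt\delta<\frac1n.\]
The unit vectors $\alpha_1,\dots,\alpha_{n+1}\in\R^n$ thus have a strictly diagonally dominant Gram matrix, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Alexandrov}]
With $\ell_p$ as in Lemma \ref{L:log}, let $e_p(x)$ be the initial direction of the geodesic from $\ell_p(p)$ to $\ell_p(x)$. The angle between $e_p(x)$ and $e_p(y)$ is at least the angle at $p$ of the comparison triangle for $p,x,y$ in $M^2_\kappa$. Also, $\ell_p$ sends separated subsets of $B(p;t)$ to equally separated subsets of a ball of radius $t$ in $M^n_\kappa$. If $\kappa=0$, it follows that $X$ satisfies \eqref{E:angles} and is doubling with a constant depending only on $n$. So Proposition \ref{P:angles} applies to $X$.

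Let $\kappa=-1$. The angles of a hyperbolic triangle are no larger than those of the Euclidean triangle with the same side lengths, and the three differences add up to its area. Hence there is $R_0=R_0(n)\leq1$ such that every $Y\subset X$ of diameter at most $R_0$ satisfies \eqref{E:angles}. By the packing estimate above, such sets are doubling with a constant depending only on $n$. For the same reason, a ball of radius $R$ is a union of such sets whose number is bounded in terms of $n$ and $R$. Proposition \ref{P:angles} and \eqref{E:quantitative} now give the required bound.

Finally, balls of positive radius in $X$ are compact and have topological dimension $n$ (see \cite{BGP92}). So their Lipschitz dimension is at least $n$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Bi-Lipschitz Embeddings of Unions of Metric Spaces}\label{S:bilipschitz}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

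We follow the plan of Section \ref{S:unions}, with two changes. Folds are not locally injective, so we replace the sawtooth by an immersion of a punctured torus, as in Kirby's torus trick \cite{Kirby69}. We then need a general position argument, both to avoid the punctures and to separate points whose distance is comparable to the gauge.

Throughout this section, $X$ is $(\nu,K)$-homogeneous and $N>2\nu$. All constants may depend on $\nu$, $K$, and $N$. We say that a map $f$ \emph{$c$-separates} a pair $x,y$ if $|f(x)-f(y)|\geq c\,d(x,y)$.

\subsection{General Position}

The proof of the next lemma combines a colored net with a counting argument, in the spirit of the proof of Assouad's theorem given by David and Snipes \cite{DS13}.

\begin{lemma}\label{L:general_position}
For each $\eps\in(0,1]$ and $\Lambda\geq1$, there is $\eta\in(0,1)$ with the following property. If $\rho$ is a gauge on $X$ and $f:X\to\R^N$ is $1$-Lipschitz, then there is an $\eps$-Lipschitz map $p:X\to\R^N$ with $|p|\leq\rho$ such that $F:=f+p$ satisfies:
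\begin{enumerate}[(i)]
\item $F$ $\eta$-separates every pair with $\rho(x,y)/\Lambda\leq d(x,y)\leq\Lambda\rho(x,y)$, and
\item $\dist(F(x),2^j\Z^N)\geq\eta\rho(x)$ whenever $j\in\Z$ and $2^j\geq\rho(x)/\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
The maps $p$ with $|p|\leq\rho$ form a compact set under pointwise convergence. Each requirement is closed and involves at most two points, so we may assume that $X$ is finite.

Let $\theta:=1/(100\Lambda)$. Let $S\subset\{\rho>0\}$ be maximal subject to $d(z,z')\geq\theta\rho(z,z')$ for distinct $z,z'\in S$. For $z\in S$, put $r_z:=\theta\rho(z)$ and $B_z:=B(z;2r_z)$. By maximality, the balls $B_z$ cover $\{\rho>0\}$. Note that $\rho(z)/2\leq\rho\leq2\rho(z)$ on $B(z;3r_z)$. Let
\[E_z:=\{y\in X\,|\,3r_z\leq d(y,z)\leq3\Lambda\rho(z)\text{ and }\rho(y)\leq2\rho(z)\},\]
and let $\Gamma_z:=2^j\Z^N$, where $2^j\leq r_z<2^{j+1}$. For a map $G:X\to\R^N$, define
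\[\gap_z(G):=\frac{\dist\big(G(B_z),\,G(E_z)\cup\Gamma_z\big)}{\rho(z)}.\]

It suffices to arrange that $\gap_z(F)\geq2\Lambda\eta$ for all $z\in S$. Indeed, suppose $x\in B_z$. If $x,y$ is a pair as in (i) with $\rho(y)\leq\rho(x)$, then $y\in E_z$ and $d(x,y)\leq2\Lambda\rho(z)$. If $2^j\geq\rho(x)/\Lambda$, then $2^j\geq r_z$, and so $2^j\Z^N\subset\Gamma_z$.

Call distinct points $z,z'\in S$ \emph{neighbors} if $1/4\leq\rho(z)/\rho(z')\leq4$ and $d(z,z')\leq4\Lambda\rho(z,z')$. The neighbors of $z$ form a $\theta\rho(z)/4$-separated subset of $B(z;16\Lambda\rho(z))$. By homogeneity, we can color $S$ with $M=M(\Lambda)$ colors so that neighbors have different colors. Define the $1$-Lipschitz functions
\[\psi_z:=\min\big\{r_z,\max\{0,3r_z-d(\cdot,z)\}\big\}.\]
Then $\psi_z\leq\rho$, $\psi_z=r_z$ on $B_z$, and $\psi_z=0$ on $E_z$.

Suppose that $z\neq z'$ have the same color and $\rho(z')\geq\rho(z)$. Then
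\begin{equation}\label{E:vanishing}
\psi_{z'}=0\quad\text{on }B(z;3r_z)\cup E_z.
\end{equation}
For if $\psi_{z'}(y)>0$ at a point $y$ of this set, then $\rho(z')\leq2\rho(y)\leq4\rho(z)$ and $d(z,z')\leq3\Lambda\rho(z)+3r_{z'}\leq4\Lambda\rho(z')$, which makes $z$ and $z'$ neighbors. In particular, the sets $\{\psi_z>0\}$ of one color are disjoint. So a sum $q=\sum\psi_zv_z$ over points of one color, with $v_z\in\R^N$ and $|v_z|\leq\tau$, is $2\tau$-Lipschitz and satisfies $|q|\leq\tau\rho$.

\medskip
\noindent\emph{Claim. For each $\tau\in(0,1/2]$ there is $s(\tau)>0$, depending also on $\Lambda$, with the following property. Given a color and a $2$-Lipschitz map $G:X\to\R^N$, there is such a sum $q$ with $\gap_z(G+q)\geq s(\tau)$ for all $z$ of that color.}
\medskip

We choose the vectors $v_z$ in order of nondecreasing $\rho(z)$. By \eqref{E:vanishing}, later choices do not affect $\gap_z$. Let $G'$ be the $3$-Lipschitz map obtained just before $v_z$ is chosen. Adding $\psi_zv_z$ translates $G'(B_z)$ by $w:=r_zv_z$ and leaves $G'(E_z)$ fixed.

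Let $0<s\leq\theta$. Only the points of $\Gamma_z$ within $8r_z$ of $G'(z)$ can cause a gap smaller than $s$, and there are at most $33^N$ of these. Cover each of $B_z$ and $E_z$ by at most $Cs^{-\nu}$ sets of diameter at most $s\rho(z)$, where $C=C(\Lambda)$. Pair a set of the first cover with either a set of the second cover or one of these lattice points. Each such pair excludes a set of vectors $w$ of diameter at most $8s\rho(z)$. The excluded vectors therefore have total volume at most $C's^{N-2\nu}\rho(z)^N$, where $C'=C'(\Lambda)$. The available vectors fill a cube of volume $(2\tau\theta\rho(z))^N$. Since $N>2\nu$, one of them is not excluded once $s$ is small enough in terms of $\tau$ and $\Lambda$. This proves the claim.

Let $\tau_1:=\eps/4$ and $\tau_{i+1}:=\min\{\tau_i/2,s(\tau_i)/16\}$. For $i=1,\dots,M$, apply the claim with $\tau_i$ to the $i$th color and the map $f+q_1+\dots+q_{i-1}$, obtaining $q_i$. Since $\sum\tau_i\leq\eps/2$, all of these maps are $2$-Lipschitz, and $p:=\sum q_i$ is $\eps$-Lipschitz with $|p|\leq\rho$. If $z$ has color $i$, then on $B_z\cup E_z$ we have
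\[\Big|\sum_{l>i}q_l\Big|\leq2\tau_{i+1}\cdot2\rho(z)\leq\frac{s(\tau_i)\rho(z)}4.\]
Hence $\gap_z(f+p)\geq s(\tau_i)/2$, and we may take $\eta:=\min_{i\leq M}s(\tau_i)/(4\Lambda)$.
\end{proof}

\subsection{Wrapping}

We use the following case of a theorem of Phillips \cite[Theorem A]{Phillips67}. Let $V$ be a smooth $N$-manifold with no compact component and with a fixed trivialization of its tangent bundle. Give the set of smooth immersions $V\to\R^N$ the topology of $C^1$ convergence on compact sets. Then $\alpha\mapsto D\alpha$ induces a bijection from its path components to the homotopy classes of continuous maps $V\to GL_N(\R)$.

\begin{lemma}\label{L:torus}
For each $\eta\in(0,1)$, there are $L\geq1$, $b\in(0,1)$, and a map $\Psi:\R^N\times[0,\infty)\to\R^N$ with the following properties.
\begin{enumerate}[(i)]
\item $\Psi(u,0)=0$ and $|\Psi(u,t)-\Psi(u',t')|\leq L(|u-u'|+|t-t'|)$.
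\item If $2^j\leq t\leq2^{j+1}$, $\dist(u,2^j\Z^N)\geq\eta2^j$, and $|u-u'|\leq bt$, then $|\Psi(u,t)-\Psi(u',t)|\geq b|u-u'|$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Phillips' theorem, there is a $\Z^N$-periodic immersion $\alpha:\R^N\setminus\Z^N\to\R^N$ whose derivative is homotopic, through periodic maps into $GL_N(\R)$, to the constant identity matrix. Let $\beta(u):=2\alpha(u/2)$. Both $\alpha$ and $\beta$ define immersions of $V:=(\R^N\setminus\Z^N)/2\Z^N$, and both derivatives are homotopic on $V$ to the constant identity matrix. By Phillips' theorem again, $\alpha$ and $\beta$ are joined by a path of immersions of $V$.

The set $\Omega:=\{u\,|\,\dist(u,\Z^N)\geq\eta\}$ has compact image in $V$. So we can choose $\alpha=\alpha_0,\alpha_1,\dots,\alpha_l=\beta$ along this path such that every convex combination of $D\alpha_i(u)$ and $D\alpha_{i+1}(u)$ is invertible for $u\in\Omega$. Using cutoff functions, replace each $\alpha_i$ by a smooth $2\Z^N$-periodic map $\widetilde\alpha_i$ on all of $\R^N$ that agrees with $\alpha_i$ near $\Omega$. In doing so, we take $\widetilde\alpha_0$ to be $\Z^N$-periodic and equal to $\alpha$ wherever $\dist(u,\Z^N)>\eta/4$, and we take $\widetilde\alpha_l(u):=2\widetilde\alpha_0(u/2)$.

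Set $\Psi(\cdot,1+i/l):=\widetilde\alpha_i$, and interpolate linearly in $t$. On $\R^N\times[1,2]$, the map $\Psi$ is bounded and Lipschitz, and its second derivatives in $u$ are bounded. By compactness, $(D_u\Psi)^{-1}$ is bounded on $\Omega\times[1,2]$. Taylor's formula now gives (ii) for $j=0$. Since $\Psi(2u,2)=2\Psi(u,1)$, we can extend $\Psi$ by the rules $\Psi(2u,2t)=2\Psi(u,t)$ and $\Psi(u,0)=0$. Properties (i) and (ii) follow by scaling.
\end{proof}

The following is the bi-Lipschitz counterpart of Proposition \ref{P:folding}.

\begin{proposition}\label{P:wrapping}
Suppose $\rho$ is a gauge on $X$ and $\{\rho>0\}$ embeds bi-Lipschitzly into $\R^N$. Then there are $c>0$ and a $1$-Lipschitz map $h:X\to\R^N$ with $|h|\leq\rho$ that $c$-separates every pair with $d(x,y)\leq c\,\rho(x,y)$.
\end{proposition}

\begin{proof}
Let $g:\{\rho>0\}\to\R^N$ be a $1$-Lipschitz map that $c_0$-separates all pairs, where $0<c_0\leq1$. Let $\eta$ be given by Lemma \ref{L:general_position} for $\eps=c_0/2$ and $\Lambda=2$. Recall that $\eta$ does not depend on the gauge. Let $L$, $b$, and $\Psi$ be given by Lemma \ref{L:torus}, and define the gauge
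\[\sigma:=\frac{bc_0}{4L}\,\rho.\]
Apply Lemma \ref{L:general_position} to $g$ and $\sigma$ on $\{\rho>0\}$. We obtain a $2$-Lipschitz map $g'$ that $c_0/2$-separates all pairs and satisfies $\dist(g'(x),2^j\Z^N)\geq\eta2^j$ whenever $2^j\leq\sigma(x)\leq2^{j+1}$.

Put $H(x):=\Psi(g'(x),\sigma(x))$ if $\rho(x)>0$, and $H(x):=0$ otherwise. By Lemma \ref{L:torus}(i), $|H|\leq L\sigma$ and $H$ is $3L$-Lipschitz. Suppose $0<d(x,y)\leq b\sigma(x)/2$. Then $\rho(y)>0$ and $|g'(x)-g'(y)|\leq b\sigma(x)$. So Lemma \ref{L:torus} gives
\[|H(x)-H(y)|\geq b|g'(x)-g'(y)|-L|\sigma(x)-\sigma(y)|\geq\frac{bc_0}4\,d(x,y).\]
Thus $h:=H/(3L)$ and $c:=b^2c_0/(12L)$ have the required properties.
\end{proof}

\subsection{Proof of Theorem \ref{T:bilipschitz}}

\begin{proof}
Choose $\nu<N/2$ and $K$ such that $X$ is $(\nu,K)$-homogeneous. We may assume that $A\neq\emptyset$ and that the given embedding $f:A\to\R^N$ is $1$-Lipschitz. Extend $f$ to a $1$-Lipschitz map on $X$, and let $\rho:=d(\cdot,A)$. Take $h$ and $c$ from Proposition \ref{P:wrapping}. Decreasing $c$, we may assume that $c<1$ and that $f$ $c$-separates all pairs in $A$. By comparing $x$ and $y$ with almost nearest points of $A$, we see that
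\[|f(x)-f(y)|\geq c\,d(x,y)-4\rho(x,y)\qquad\text{for all }x,y\in X.\]

The map $G:=f+(2/c)h$ is $(3/c)$-Lipschitz and equals $f$ on $A$. Let $\Lambda:=16/c^2$. If $d(x,y)\leq c\,\rho(x,y)$, then
\[|G(x)-G(y)|\geq2d(x,y)-d(x,y)=d(x,y).\]
If $d(x,y)\geq\Lambda\rho(x,y)$, then
\[|G(x)-G(y)|\geq c\,d(x,y)-4\rho(x,y)-\frac4c\rho(x,y)\geq\frac c2\,d(x,y).\]
So the $1$-Lipschitz map $cG/3$ $c^2/6$-separates the pairs of both kinds.

Apply Lemma \ref{L:general_position} to $cG/3$, with this $\Lambda$ and with $\eps=c^2/12$. The resulting map $F=cG/3+p$ still $c^2/12$-separates the pairs of both kinds. Every other pair satisfies $\rho(x,y)/\Lambda\leq d(x,y)\leq\Lambda\rho(x,y)$ and is therefore $\eta$-separated. Hence $F$ is a bi-Lipschitz embedding. Since $p$ vanishes on $A$, the embedding $3F/c$ extends $f$.

The assertion about finite unions follows by induction on the number of pieces.
\end{proof}

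\end{document}
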